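\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\q}{{\bm q}}
\newcommand{\Jt}{\tilde J}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{Universal weak-localization correction and its zero-field cutoff\\
for magnons in a disordered spiral magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the weak-localization correction to magnon heat transport in a
screw-type spiral magnet, and the condition for it to exist. We treat Heisenberg and
Dzyaloshinsky-Moriya (DM) interactions on a square lattice in linear spin-wave theory,
keeping the full exchange disorder caused by substitution. For the magnet of Arakawa and Ohe,
the geometric mean of the two inplane corrections at low temperature is
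$-(k_{\rm B}^2T/6\hbar)\ln(L/\ell)$, with a coefficient independent of the couplings and the
impurity concentration. The inplane anisotropy is obtained without an adjustable momentum,
and it can have either sign. We then add a second DM vector, which changes neither the spin
structure nor its global time-reversal symmetry, and show that it cuts off the logarithm at zero
field. This is a counterexample to the suggested ubiquity of the logarithm in magnets with that
symmetry. Finally, a magnetic field normal to the spiral plane cuts off the logarithm if and only
if the impurities change the ratio of the DM to the Heisenberg interaction.
\end{abstract}
\maketitle

\section{Introduction}

Interference between a scattering path and its reverse can reduce the heat current carried by
magnons. Arakawa and Ohe predicted this effect for a collinear antiferromagnet~\cite{AF} and then
for a screw-type spiral magnet with Heisenberg interaction $J$ and DM interaction $D$~\cite{AO}.
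For the spiral they obtained
\begin{align}
\frac{\Delta\kappa_{\alpha\alpha}}{\kappa^{\rm Born}_{\alpha\alpha}}
\sim-\frac{n_{\rm imp}V_{\rm imp}^2}{\pi\tilde{\bm v}_0^2}\ln\frac{L}{\ell},\qquad
\frac{\kappa_{xx}}{\kappa_{zz}}\sim1+\frac38\Bigl(\frac DJ\Bigr)^2q_0^2 .\label{old}
\end{align}
Here $\ell$ is the mean free path, $V_{\rm imp}$ is a mean-field impurity potential, and $q_0$ is an
unspecified small momentum, on which $\tilde{\bm v}_0$ also depends. They suggested that the
logarithm is ubiquitous in two-dimensional magnets with global time-reversal symmetry. For the
spiral, this symmetry means that the interactions are even under time reversal and the ordered
spins come in opposite pairs.

These results leave three questions open. What replaces $q_0$ in a controlled calculation? Is global
time-reversal symmetry really sufficient? And what does a magnetic field do? The last question
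was posed in Ref.~\onlinecite{AO} by analogy with Ref.~\onlinecite{Field}.

Related work does not settle them. Evers, M\"uller, and Nowak found that a uniform DM interaction in
a ferromagnet shifts the backscattering peak without dephasing it~\cite{Evers}. Utesov, Sizanov, and
Syromyatnikov found that a defect bond distorts a spiral unless it preserves $D/J$~\cite{Utesov}.
The symmetry classes of disordered bosons were discussed by Gurarie and Chalker~\cite{GC}, and the
spin waves of a Heisenberg spin glass are known to lack time-reversal symmetry~\cite{SG}. It is also
known that coplanar order normal to the DM axis retains a spin-space symmetry~\cite{Tu}.
Interference governed by such effective symmetries has recently been studied for
electrons~\cite{Chen,Wong}. To our knowledge, the Cooperon of a spiral magnet with actual exchange
disorder has not been calculated.

In this paper we calculate it and answer the three questions. Equations (\ref{dkA}) and
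(\ref{ratio}) replace Eq.~(\ref{old}). Equations (\ref{GB}) and (\ref{dkB}) give the counterexample, and
Eqs.~(\ref{GC}) and (\ref{mag}) give the field dependence. The statements on the classical ground state and
on symmetry in Sec.~II do not rely on weak disorder. The transport results are obtained to leading
order in the disorder, with the standard summation of maximally crossed diagrams~\cite{GLK,HLN,WB}.

\section{Model}

\subsection{Spin Hamiltonian}

We set $\hbar$, $k_{\rm B}$, and the lattice constant to unity. On a square lattice of $N$ sites in the
$xz$ plane we take
\begin{align}
H=\sum_{\av{ij}}J_{ij}\bm S_i\cdot\bm S_j
-\sum_iD_{i,i+\hat x}(\bm S_i\times\bm S_{i+\hat x})^y
+D_1\sum_i(\bm S_i\times\bm S_{i+\hat z})^x-h\sum_iS_i^y .
\end{align}
Each site is substituted independently with probability $n$. Let $\xi_i=1-n$ on an impurity and
$\xi_i=-n$ otherwise. The couplings are
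\begin{align}
J_{ij}=J[1+u(\xi_i+\xi_j)],\qquad D_{ij}=D[1+w(\xi_i+\xi_j)],
\end{align}
with $J,D>0$ and $u\neq0$. We assume that these couplings are positive, and put $D_{ij}=0$ on $z$
bonds. We study three cases:
\begin{itemize}
\item[A.] $D_1=h=0$. This is the magnet of Ref.~\onlinecite{AO}.
\item[B.] $D_1\ne0$, $h=0$, and $w=u$.
\item[C.] $D_1=0$ and $h\ne0$.
\end{itemize}

Define $\Jt_{ij}=(J_{ij}^2+D_{ij}^2)^{1/2}$ and $\zeta_{ij}=\arctan(D_{ij}/J_{ij})$, and let $\Jt$ and $\zeta$ be
their values on an $x$ bond without disorder. Write a classical spin as
$S(r_i\sin\theta_i,m_i,r_i\cos\theta_i)$ with $r_i=(1-m_i^2)^{1/2}$. The energy is
\begin{align}
\frac E{S^2}=\sum_{\av{ij}}\bigl(J_{ij}m_im_j-\Jt_{ij}r_ir_j\cos\vartheta_{ij}\bigr)
+D_1\sum_im_i\bigl(r_{i+\hat z}\cos\theta_{i+\hat z}-r_{i-\hat z}\cos\theta_{i-\hat z}\bigr)
-\frac hS\sum_im_i ,\label{E}
\end{align}
where $\vartheta_{ij}=-\vartheta_{ji}=\theta_j-\theta_i-\pi+\zeta_{ij}$ for $j=i+\hat x$ or $i+\hat z$.
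The screw-type spiral is
\begin{align}
m_i=0,\qquad \theta_i=\bm Q\cdot\bm i,\qquad \bm Q=(\pi-\zeta,\pi).\label{spiral}
\end{align}
In case A with $w\ne u$, the angles relax around the impurities, and we include this relaxation.
In case B, Eq.~(\ref{spiral}) is an exact classical ground state of every sample provided that
\begin{align}
d\equiv\frac{\Jt D_1^2}{JD^2}<\min_{\av{ij}}\Bigl(\frac{J_{ij}}J\Bigr)^2\label{d}
\end{align}
(Appendix A). We assume this condition and $d<1$. In case B we also take $\pi/\zeta$ to be an integer,
so that the spiral is periodic. This suffices for a counterexample.

\subsection{Magnon Hamiltonian}

We expand Eq.~(\ref{E}) about the ground state with $\delta\theta_i=\varphi_i/\sqrt S$,
$\delta m_i=p_i/\sqrt S$, and $[\varphi_i,p_j]=i\delta_{ij}$. With $\Phi=(\varphi,p)^T$, the quadratic part is
\begin{align}
H_2=\tfrac12\Phi^T{\sf H}\Phi,\qquad
{\sf H}=S\begin{pmatrix}K&U^T\\U&M\end{pmatrix}.
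\end{align}
For $m_i=0$,
\begin{align}
\varphi^TK\varphi=\sum_{\av{ij}}\Jt_{ij}\cos\vartheta_{ij}\,(\varphi_i-\varphi_j)^2,\qquad
p^TMp=\sum_{\av{ij}}\bigl[\Jt_{ij}\cos\vartheta_{ij}\,(p_i^2+p_j^2)+2J_{ij}p_ip_j\bigr].\label{KM}
\end{align}
A field changes these two blocks only at order $h^2$. With $s_i=\sin\bm Q\cdot\bm i$, the mixed term is
\begin{align}
p^TU\varphi=
\begin{cases}
0&\text{(A)},\\
D_1\sum_is_ip_i(\varphi_{i+\hat z}-\varphi_{i-\hat z})&\text{(B)},\\
-\sum_i(m_i/r_i^2)\,p_i\sum_jI_{ij}(\varphi_j-\varphi_i)&\text{(C)},
\end{cases}\label{U}
\end{align}
where $I_{ij}=\Jt_{ij}r_ir_j\sin\vartheta_{ij}$ is the ground-state spin current.

Without disorder,
\begin{align}
K(\q)=2\Jt(1-\cos q_x)+2J(1-\cos q_z),\qquad M(\q)=2(\Jt+J)+2J(\cos q_x+\cos q_z).
\end{align}
In case A the dispersion is $\epsilon_\q=S\sqrt{K(\q)M(\q)}$, in agreement with Ref.~\onlinecite{AO}.
We will need $M_0\equiv M(\bm0)=2(\Jt+3J)$ and $M_Q\equiv M(\bm Q)=2D^2/\Jt$.

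Equations (\ref{KM}) and (\ref{U}) contain only differences of $\varphi$, so every sample has a gapless mode.
The mean-field potential of Ref.~\onlinecite{AO} is proportional to $\varphi_i^2+p_i^2$ and pins this mode.
The terms which remove the pinning are of the same order in $u$ and $w$, and must be kept.

\subsection{Symmetry of a single sample}

If $U=0$, the antiunitary map $(\varphi_i,p_i)\to(\varphi_i,-p_i)$ is a symmetry of each sample. This holds
for any coplanar state in case A, however strongly its angles relax. It also holds in case C with
$w=u$. There all $x$ bonds have the same $\zeta_{ij}$, so $\vartheta_{ij}=0$ minimizes Eq.~(\ref{E}) for any
$\{m_i\}$, and all $I_{ij}$ vanish.

Case B has the same spin structure as case A, and its interactions are even under time reversal.
Since $\bm S_{i+\hat z}=-\bm S_i$, time reversal followed by translation by $\hat z$ leaves the clean
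magnet and the disorder ensemble invariant. Case B thus has global time-reversal symmetry, and
$\epsilon_\q=\epsilon_{-\q}$. However, the translation moves the impurities. We prove in Appendix B that no
sample has an on-site antiunitary symmetry.

\section{Linear-response theory}

The normal modes satisfy
\begin{align}
{\sf H}\Phi_\nu=\omega_\nu{\sf g}\Phi_\nu,\qquad \Phi_\nu^\dagger{\sf g}\Phi_{\nu'}=\delta_{\nu\nu'},\qquad
{\sf g}=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\end{align}
Let ${\sf x}_\alpha$ be the matrix of site coordinates. The energy current is the time derivative of the
energy polarization $\frac14\Phi^T\{{\sf x}_\alpha,{\sf H}\}\Phi$. Its matrix element between one-magnon states is
therefore
\begin{align}
\tfrac i2(\omega_\nu^2-\omega_{\nu'}^2)\Phi_\nu^\dagger{\sf g}\,{\sf x}_\alpha\Phi_{\nu'}
=\tfrac12(\omega_\nu+\omega_{\nu'})\Phi_\nu^\dagger{\sf v}_\alpha\Phi_{\nu'},\qquad
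{\sf v}_\alpha=i[{\sf H},{\sf x}_\alpha].
\end{align}
Without disorder, the diagonal element of ${\sf v}_\alpha$ is the group velocity
$v^\alpha_\q=\partial\epsilon_\q/\partial q_\alpha$. Terms that create or destroy two magnons are nonresonant and
drop out of the static response.

We regularize the time integral in the Kubo formula by $e^{-\eta t}$ with $\eta\ll T$. Wick's theorem
then gives the formula of Allen and Feldman~\cite{AFe}, which we write as
\begin{align}
\kappa_{\alpha\alpha}=\int_0^\infty d\omega\,C(\omega/T)\,\sigma_{\alpha\alpha}(\omega),\qquad
\sigma_{\alpha\alpha}=\frac1{2\pi N}\overline{{\rm Tr}\,{\sf v}_\alpha G^R{\sf v}_\alpha G^A}.\label{kubo}
\end{align}
Here $G^{R,A}=[(\omega\pm i\eta/2){\sf g}-{\sf H}]^{-1}$, the bar is the disorder average, and
$C(x)=x^2e^x/(e^x-1)^2$, so that $\int_0^\infty C\,dx=\pi^2/3$. The rate $\eta$ acts as an inverse magnon
lifetime. It corresponds to the length $L$ of Eq.~(\ref{old}) through $1/\eta\tau\sim(L/\ell)^2$, where $\tau$
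is the elastic scattering time.

\section{Weak-localization theory}

We now take $|u|,|w|\ll1$. Near its positive-frequency pole, the averaged Green's function is
$G^{R,A}_\q=(\omega-\epsilon_\q\pm i/2\tau_\q)^{-1}$ for $\eta\to0$. The impurity vertex is
$V_{\q\q'}=\Phi_\q^\dagger\,\delta{\sf H}\,\Phi_{\q'}$. Let $\rho$ be the density of states per site, and let
$\av{\cdots}$ be the normalized average over the shell $\epsilon_\q=\omega$. The scattering rates are
\begin{align}
W_{\q\q'}=2\pi\rho N\,\overline{|V_{\q\q'}|^2},\qquad 1/\tau_\q=\av{W_{\q\q'}}_{\q'} .
\end{align}
The ladder diagrams give $\sigma^{\rm Born}_{\alpha\alpha}=\rho\cD_\alpha$, where
\begin{align}
\cD_\alpha=\av{v^\alpha_\q\Lambda^\alpha_\q},\qquad
(\eta+1/\tau_\q)\Lambda^\alpha_\q-\av{W_{\q\q'}\Lambda^\alpha_{\q'}}_{\q'}=v^\alpha_\q .\label{boltz}
\end{align}

\subsection{Condition for the logarithm}

The maximally crossed diagrams pair each event $\q'\to\q$ with its reverse, $-\q\to-\q'$. Their sum,
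the Cooperon, is governed by $(\eta+\cC+iY)^{-1}$, where
\begin{align}
(\cC\psi)_\q=\frac12\Bigl(\frac1{\tau_\q}+\frac1{\tau_{-\q}}\Bigr)\psi_\q
-2\pi\rho N\bigl\langle\overline{V_{\q\q'}V^*_{-\q',-\q}}\,\psi_{\q'}\bigr\rangle_{\q'} .
\end{align}
The real function $Y_\q=\bm v_\q\cdot\bm P+{\rm Re}(\Sigma_\q-\Sigma_{-\q})$ contains the total momentum $\bm P$
and the self-energy $\Sigma$. Expanding the square and using $V_{\q\q'}^*=V_{\q'\q}$, one verifies that
\begin{align}
\av{\psi^*\cC\psi}=\pi\rho N\,\avv{\,\overline{|V_{\q\q'}\psi_{\q'}-V_{-\q',-\q}\psi_\q|^2}\,}.\label{square}
\end{align}
The bottom $\Gamma_0$ of the spectrum of $\cC$ is therefore nonnegative, and for every $\bm P$
\begin{align}
\|(\eta+\cC+iY)^{-1}\|\le(\eta+\Gamma_0)^{-1}.\label{bound}
\end{align}

By Eq.~(\ref{square}), $\cC$ has a zero mode if and only if one nonrandom $\psi\neq0$ satisfies
$V_{\q\q'}\psi_{\q'}=V_{-\q',-\q}\psi_\q$ in almost every sample. This criterion does not depend on the
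details of the magnet. It concerns the amplitudes in each sample, whereas global time-reversal
symmetry only equates their averaged squares.

When $U=0$, the matrices $K$ and $M$ are real and $\psi=1$ is a zero mode. A small $U$ turns the
corresponding pole into $(\eta+\Gamma+\cD_xP_x^2+\cD_zP_z^2)^{-1}$, possibly with a shifted origin of
$\bm P$. Equation (\ref{bound}) implies $\Gamma\ge\Gamma_0$. For $(\eta+\Gamma)\tau\ll1$, the pole contributes
\begin{align}
\Delta\sigma_{\alpha\alpha}=-\frac1{4\pi^2}\frac{\cD_\alpha}{\sqrt{\cD_x\cD_z}}
\ln\frac1{(\eta+\Gamma)\tau}.\label{ds}
\end{align}
This has the form found by W\"olfle and Bhatt for anisotropic metals~\cite{WB}. Appendix C derives it for
an arbitrary angular dependence of $W$, which we need here.

\subsection{Scattering amplitude and Born term}

Let $\omega_0$ be the upper limit of the long-wavelength regime. It is of order $SD$ for $D\lesssim J$
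and $d$ not close to 1. We assume $T\ll\omega_0$, so that higher modes have exponentially small weight
in Eq.~(\ref{kubo}). The shell is then the ellipse $v_xq_x=\omega\cos\chi$, $v_zq_z=\omega\sin\chi$, with
\begin{align}
v_x^2=S^2M_0\Jt,\qquad v_z^2=S^2M_0J(1-d),\qquad \rho=\frac\omega{2\pi v_xv_z}.\label{v}
\end{align}
As shown in Appendix D, the amplitude on this shell is
\begin{align}
V_{\q\q'}=\frac\omega{2N}\sum_i\xi_ie^{-i(\q-\q')\cdot\bm i}(f+g_i),\qquad
f=a_0+a_x\cos\chi\cos\chi'+a_z\sin\chi\sin\chi' .\label{V}
\end{align}
With $\tilde u=u\cos^2\zeta+w\sin^2\zeta$, the coefficients are
\begin{align}
a_0=2\,\frac{\tilde u\Jt+3uJ}{\Jt+3J},\qquad a_x=2\tilde u,\qquad a_z=2u\,\frac{1+d}{1-d}.\label{a}
\end{align}
The part which is odd under reversal of the path is
\begin{align}
g_i=\begin{cases}
0&\text{(A)},\\
2u\mu\,s_i(\sin\chi+\sin\chi')&\text{(B)},\\
4m\beta\sqrt{\Jt/M_0}\,(\cos\chi+\cos\chi')&\text{(C)},
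\end{cases}\label{g}
\end{align}
where
\begin{align}
\mu=\frac{D_1}{\sqrt{M_0J(1-d)}},\qquad m=\frac h{SM_0},\qquad \beta=(w-u)\sin\zeta\cos\zeta .
\end{align}
Case B is treated to all orders in $D_1$, and case C to first order in $m$. The scale of the rates is
\begin{align}
\gamma=\gamma_0\omega^3,\qquad \gamma_0=\frac{n(1-n)}{4v_xv_z},
\end{align}
and $W=\gamma f^2$ when $g_i=0$. This is the Rayleigh law expected for a Goldstone mode~\cite{GC}.

For this kernel Eq.~(\ref{boltz}) can be solved exactly (Appendix E):
\begin{align}
\cD_\alpha=\frac{v_\alpha^2}{\gamma F_\alpha(\eta/\gamma)},\qquad
F_\alpha(t)=b_\alpha(b_x+b_z)-2a_0a_\alpha,\qquad
b_\alpha=\sqrt{a_0^2+\tfrac12a_\alpha^2+t}.\label{D}
\end{align}
The term $g_i$ gives relative corrections of order $\mu^2$ or $m^2$, which we take to be small. Note
that $\mu$ is small for $D\ll J$ even when $D_1$ is comparable to $D$.

\subsection{Main correction term}

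We insert Eq.~(\ref{ds}) into Eq.~(\ref{kubo}). Since $1/\tau\propto\omega^3$, the logarithm may be evaluated at
$\omega=T$, with an error of order unity. Thus
\begin{align}
\frac{\Delta\kappa_{xx}}R\simeq R\,\Delta\kappa_{zz}\simeq
-\frac T{12}\ln\frac1{(\eta+\Gamma)\tau}\bigg|_{\omega=T},\qquad
R^2=\frac{\Jt}{J(1-d)}\frac{F_z(0)}{F_x(0)}.\label{dk}
\end{align}
In Eqs.~(\ref{dk}), (\ref{dkA}), and (\ref{dkB}), $\simeq$ means equality up to nonlogarithmic terms of
order $T$.

To find $\Gamma$, we use Eq.~(\ref{V}). Reversal of the path replaces $f+g_i$ by $f-g_i$, so
Eq.~(\ref{square}) becomes
\begin{align}
\av{\psi^*\cC\psi}=\frac\gamma2\avv{f^2|\psi-\psi'|^2+g^2|\psi+\psi'|^2},\qquad
g^2\equiv\frac1N\sum_ig_i^2 .\label{form}
\end{align}
The cross term, proportional to $fg_i(|\psi'|^2-|\psi|^2)$, has dropped out because it is odd under
$\chi\leftrightarrow\chi'$.

Since $f\ne0$ almost everywhere, the first term vanishes only for constant $\psi$. The second then
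vanishes only if $g=0$ identically. Moreover, $\cC$ is a strictly positive multiplication operator minus
an operator of finite rank, so $\Gamma_0=0$ requires a true zero mode. It follows that
\emph{$\Gamma_0>0$ whenever $g$ is not identically zero}. For small $g$, first-order perturbation theory
about $\psi=1$ gives
\begin{align}
\Gamma_0=2\gamma\avv{g^2}.\label{G0}
\end{align}

In case A we have $\Gamma=0$. Restoring units,
\begin{align}
\frac{\Delta\kappa_{xx}}R\simeq R\,\Delta\kappa_{zz}\simeq
-\frac{k_{\rm B}^2T}{6\hbar}\ln\frac L\ell .\label{dkA}
\end{align}
The logarithm of Ref.~\onlinecite{AO} therefore survives the full treatment of the disorder. The geometric
mean of its two coefficients is independent of $S$, $J$, $D$, $n$, $u$, and $w$.

In case B, the symmetry of the ensemble gives $\Sigma_\q=\Sigma_{-\q}$, so $\Gamma=\Gamma_0$. The site average of
$s_i^2$ is $1/2$, and $\avv{(\sin\chi+\sin\chi')^2}=1$. Hence
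\begin{align}
\Gamma=4u^2\mu^2\gamma=\frac{n(1-n)u^2D_1^2}{M_0J(1-d)}\,\frac{\omega^3}{v_xv_z}.\label{GB}
\end{align}
This rate has the same dependence on $\omega$, $n$, and $u$ as $1/\tau$. Therefore $\Gamma\tau\sim\mu^2$, and
\begin{align}
\lim_{L\to\infty}\frac{\Delta\kappa_{xx}}R\simeq\lim_{L\to\infty}R\,\Delta\kappa_{zz}\simeq
-\frac{k_{\rm B}^2T}{6\hbar}\ln\frac1{|\mu|}.\label{dkB}
\end{align}
The correction is finite, although the magnet has global time-reversal symmetry and the spin
structure (\ref{spiral}). For $|D_1|\ll D\ll J$, it saturates at the length
$\sqrt{\cD_x/\Gamma}=\sqrt2\,\ell J/|D_1|$, where $\ell=2\cD_x/v_x$. Neither cooling nor lowering the impurity
concentration increases the logarithm in Eq.~(\ref{dkB}).

In case C with $w=u$, we have $U=0$ exactly, so the field produces no Cooperon gap at any order in
$h$. For $w\ne u$, Eqs.~(\ref{g}) and (\ref{G0}) give, to lowest order in $m$,
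\begin{align}
\Gamma\ge\Gamma_0=32\gamma\,m^2\beta^2\Jt/M_0>0 .\label{GC}
\end{align}
This is an inequality because ${\rm Re}(\Sigma_\q-\Sigma_{-\q})$ can now be of order $m$. That term is odd in
$\q$, so it shifts the lowest eigenvalue only in second order. Thus $\Gamma\propto h^2$ at small $h$, with a
strictly positive coefficient. Equation (\ref{ds}) gives
\begin{align}
\Delta\kappa_{xx}(h)-\Delta\kappa_{xx}(0)=\frac R{4\pi^2}\int_0^\infty d\omega\,C(\omega/T)
\ln\Bigl(1+\frac\Gamma\eta\Bigr),\qquad
\frac{\partial\Delta\kappa_{xx}}{\partial\ln|h|}\to R\,\frac{k_{\rm B}^2T}{6\hbar}.\label{mag}
\end{align}
The second relation holds when $\eta\ll\Gamma\ll1/\tau$ at $\omega=T$. For $\Delta\kappa_{zz}$, replace $R$ by $1/R$.

\subsection{Inplane anisotropy}

As $\eta\to0$, the Born term is dominated by frequencies with $\eta\tau\sim1$, where $C=1$. Changing the
variable in Eq.~(\ref{kubo}) to $t=\eta/\gamma$, we obtain
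\begin{align}
\kappa^{\rm Born}_{\alpha\alpha}=\frac{v_\alpha^2}{v_xv_z}\,
\frac{{\cal I}_\alpha}{6\pi\gamma_0^{2/3}\eta^{1/3}},\qquad
{\cal I}_\alpha=\int_0^\infty\frac{t^{-2/3}\,dt}{F_\alpha(t)}.\label{born}
\end{align}
The growth with the cutoff is the familiar consequence of Rayleigh scattering in unpinned
lattices~\cite{Chaudhuri}. Since this term exceeds $\Delta\kappa_{\alpha\alpha}$, it fixes the anisotropy:
\begin{align}
\frac{\kappa_{xx}}{\kappa_{zz}}=\frac{\sqrt{1+D^2/J^2}}{1-d}\,\frac{{\cal I}_x}{{\cal I}_z}.\label{ratio}
\end{align}

In case A with $w=u$, the ratio is $\sqrt{1+D^2/J^2}$. For general $w/u$, the expansion in Appendix E
gives
\begin{align}
\frac{\kappa_{xx}}{\kappa_{zz}}=1+\frac16\Bigl(\frac{4w}u-1\Bigr)\Bigl(\frac DJ\Bigr)^2
+O\Bigl(\frac{D^4}{J^4}\Bigr).\label{small}
\end{align}
The anisotropy is quadratic in $D/J$, as in Eq.~(\ref{old}), but it carries no small factor $q_0^2$, and it
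is negative for $w/u<1/4$. In case B the same expansion gives $1+D^2/2J^2-d/3$ to first order in
$D^2/J^2$ and $d$.

\section{Discussion}

We begin by comparing the cases. The magnets A and B cannot be told apart by their spin
structure or by global time-reversal symmetry. The difference is that in A, time reversal can be
undone by a spin rotation through $\pi$ about $y$, which moves no impurity. The second DM vector
breaks this rotation symmetry. An impurity then scatters differently according to the direction of its
own spin, as the factor $s_i$ in Eq.~(\ref{g}) shows. Unlike the DM term of Ref.~\onlinecite{Evers}, this
effect cannot be absorbed into a shift of momentum, because Eq.~(\ref{bound}) holds for every $\bm P$. In
case C, canting alone is harmless. Dephasing needs canting together with frozen spin currents.

Our approximations have the following limits. We have used linear spin-wave theory and represented
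inelastic processes by a constant $\eta$. Equations (\ref{born})--(\ref{small}) depend on this choice of cutoff.
The ratio $\sqrt{1+D^2/J^2}$ for $w=u$ does not, since it holds at each frequency. Equation (\ref{ds})
requires $|\Delta\sigma|\ll\sigma^{\rm Born}$. We do not claim that the magnons of case B are extended. In the
unitary class a higher-order logarithm remains~\cite{Hikami}, but it is smaller than Eq.~(\ref{dkA}) by
$1/\sigma^{\rm Born}\sim n(1-n)u^2T^2/v_xv_z$. What disappears is the main correction term, whose ubiquity was
proposed in Ref.~\onlinecite{AO}.

For further theoretical work, Eq.~(\ref{square}) and the criterion of Appendix B provide tests for other
ordered magnets. They can be applied, for example, to the compensated chiral magnets proposed in
Ref.~\onlinecite{AO}. Case B shows that compensation of a time-odd quantity on average is not enough.

There are three implications for experiments. First, a field separates the interference term from
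the large Born term. The latter is even in $h$ and changes by $O(h^2\eta^{-1/3})$, which vanishes as
$\eta\to0$ at fixed $h^2/\eta$. In this limit Eq.~(\ref{mag}) is the whole field dependence. Second, $D/J$ can
be extracted from the anisotropy only if $w/u$ is known and $|D_1|\ll D^2/J$. Third, the proposed
host Ba$_2$CuGe$_2$O$_7$ has mutually perpendicular inplane DM vectors on its two bond
directions~\cite{Zheludev}. It thus contains a term of the type $D_1$, and we expect its logarithm to
saturate. Equation (\ref{GB}) does not apply to it quantitatively, because the two vectors have equal
length and a symmetric anisotropy is also present.

\section{Summary}

We have calculated magnon heat transport in a screw-type spiral magnet with full exchange disorder.
For the magnet of Ref.~\onlinecite{AO}, the logarithm has the universal coefficient $k_{\rm B}^2T/6\hbar$ up to
the anisotropy factor $R^{\pm1}$, and the inplane anisotropy is given by Eq.~(\ref{ratio}). Global
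time-reversal symmetry does not guarantee the logarithm: a DM vector in the spiral plane cuts it off
without changing the ground state. A field along $y$ cuts it off precisely when the impurities change
$D/J$.

\appendix

\section{Ground state in case B}

Put $\lambda_{ij}=J_{ij}/J$ and $\lambda_0=\min\lambda_{ij}$. Let $\Jt_b=\Jt$ on $x$ bonds and $\Jt_b=J$ on $z$
bonds, and define
\begin{align}
e_{ij}=\Jt_b(1-r_ir_j\cos\vartheta_{ij})+Jm_im_j\ge\Jt_b(1-r_ir_j-|m_im_j|)\ge0 .
\end{align}
If $E_1$ is the $D_1$ term in Eq.~(\ref{E}), then
\begin{align}
\frac E{S^2}+\sum_{\av{ij}}\lambda_{ij}\Jt_b=\sum_{\av{ij}}\lambda_{ij}e_{ij}+E_1
\ge\lambda_0\Bigl[\sum_{\av{ij}}e_{ij}+\frac{E_1}{\lambda_0}\Bigr].\label{lb}
\end{align}
The spiral (\ref{spiral}) has $e_{ij}=E_1=0$, so it suffices to show that the bracket is nonnegative.

The bracket is the energy of a clean magnet with coupling $D_2=D_1/\lambda_0$, measured from
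$-N(\Jt+J)$. Following Luttinger and Tisza~\cite{LT}, we bound the energy per site by the lowest
eigenvalue of the exchange matrix,
\begin{align}
e(\q)=J(\cos q_x+\cos q_z)-\sqrt{D^2\sin^2q_x+D_2^2\sin^2q_z}.
\end{align}
The Cauchy-Schwarz inequality and $\sin^2q_z\le2(1+\cos q_z)$ give
\begin{align}
J|\cos q_x|+\sqrt{D^2\sin^2q_x+D_2^2\sin^2q_z}
\le\Jt\sqrt{1+\frac{D_2^2}{D^2}\sin^2q_z}\le\Jt+\frac{Jd}{\lambda_0^2}(1+\cos q_z).
\end{align}
Thus $e(\q)+\Jt+J\ge J(1-d/\lambda_0^2)(1+\cos q_z)\ge0$ under Eq.~(\ref{d}), as required.

\section{On-site antiunitary symmetries}

Consider any magnet with bilinear exchange and nonzero local fields $h_i$. In orthonormal frames
normal to the ordered spins,
\begin{align}
H_2=\frac12\sum_ih_i\Phi_i^T\Phi_i+S\sum_{\av{ij}}\Phi_i^TB_{ij}\Phi_j ,
\end{align}
with real $2\times2$ matrices $B_{ij}$. An on-site antiunitary map $\Phi_i\to O_i\Phi_i$ must reverse the
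commutator, so $\det O_i=-1$. Invariance of the first sum makes $O_i$ orthogonal, and hence a
reflection. In frames where $O_i={\rm diag}(1,-1)$, invariance of the second sum says that every $B_{ij}$
is diagonal. Such a symmetry therefore exists if and only if one choice of frames diagonalizes all
bonds.

In case B, Eqs.~(\ref{KM}) and (\ref{U}) give
\begin{align}
B_{i,i+\hat x}=\lambda_{i,i+\hat x}\begin{pmatrix}-\Jt&0\\0&J\end{pmatrix},\qquad
B_{i,i+\hat z}=\begin{pmatrix}-J_{i,i+\hat z}&D_1s_i\\D_1s_i&J_{i,i+\hat z}\end{pmatrix}.
\end{align}
The frame at $i$ must diagonalize $B_{i,i+\hat x}B_{i,i+\hat x}^T$. Since $\Jt\ne J$, this fixes every frame up
to rotations through multiples of $\pi/2$. Such rotations only permute the entries of $B_{i,i+\hat z}$ and
change their signs. All four entries are nonzero wherever $s_i\ne0$, so the required frames do not
exist.

\section{Derivation of Eq.~(\ref{ds})}

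Let $A=\eta+\frac12(\tau_\q^{-1}+\tau_{-\q}^{-1})+iY$, and let $W^c$ be the integral part of $\cC$, so that
$A-W^c=\eta+\cC+iY$. The crossed ladder is
\begin{align}
\frac1{2\pi\rho}\bigl(W^c+W^cA^{-1}W^c+\cdots\bigr)=\frac1{2\pi\rho}\bigl[A(A-W^c)^{-1}A-A\bigr].
\end{align}
Second-order perturbation theory in $i\bm v\cdot\bm P$ about $\psi=1$, together with Eq.~(\ref{boltz}), gives
the lowest eigenvalue $\eta+\Gamma+\cD_xP_x^2+\cD_zP_z^2$. After integration over $\bm P$, the singular part of
the ladder is $\Pi/(2\pi\rho\tau_\q\tau_{\q'})$, where
\begin{align}
\Pi=\int_{P<1/\ell}\frac{d^2P}{(2\pi)^2}\frac1{\eta+\Gamma+\cD_xP_x^2+\cD_zP_z^2}
\simeq\frac1{4\pi\sqrt{\cD_x\cD_z}}\ln\frac1{(\eta+\Gamma)\tau}.
\end{align}

Each dressed current vertex is $\Lambda^\alpha_\q/\tau_\q$, which is odd in $\q$. We use
$\int d\epsilon\,|G^R|^4=4\pi\tau^3$ and $\int d\epsilon\,(G^R)^2G^A=-2\pi i\tau^2$. The diagram containing the
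crossed ladder alone gives
\begin{align}
-\frac\rho{2\pi}\Bigl\langle\frac{(\Lambda^\alpha_\q)^2}{\tau_\q^2}\,4\pi\tau_\q^3\,
\frac\Pi{2\pi\rho\tau_\q^2}\Bigr\rangle=-\frac\Pi\pi\Bigl\langle\frac{(\Lambda^\alpha_\q)^2}{\tau_\q}\Bigr\rangle .
\end{align}
Two more diagrams are of the same order. In each, one extra impurity line spans the ladder on the
retarded or the advanced line. Each gives
\begin{align}
\frac{\rho^2}{2\pi}\Bigl\langle\!\!\Bigl\langle\frac{\Lambda^\alpha_\q\Lambda^\alpha_{\q'}}{\tau_\q\tau_{\q'}}\,
\frac{W_{\q,-\q'}}{2\pi\rho}\,(-4\pi^2\tau_\q^2\tau_{\q'}^2)\,\frac\Pi{2\pi\rho\tau_\q\tau_{\q'}}
\Bigr\rangle\!\!\Bigr\rangle=\frac\Pi{2\pi}\avv{\Lambda^\alpha_\q W_{\q\q'}\Lambda^\alpha_{\q'}}.
\end{align}
By Eq.~(\ref{boltz}), the three terms sum to $-\Pi\av{\Lambda^\alpha v^\alpha}/\pi=-\cD_\alpha\Pi/\pi$. This is
Eq.~(\ref{ds}).

\section{Derivation of Eqs.~(\ref{v})--(\ref{g})}

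The derivation has three steps. First, we find the clean modes at $h=0$. Since $s_{i\pm\hat z}=-s_i$, we
have $U^T=U$, and the equations of motion are
\begin{align}
-i\omega\varphi=S(Mp+U\varphi),\qquad i\omega p=S(K\varphi+Up).
\end{align}
A Bloch wave contains the momenta $\q+j\bm Q$ with integer $j$. Because $Q_z=\pi$, $U$ acts on each
component with a factor $\pm\sin q_z$. Also $M\ge2(\Jt-J)>0$. For $\omega=O(q)$ and $\varphi=O(1)$, the first
equation therefore gives $p=O(q)$. The second then shows that the components of $\varphi$ with
$j\bm Q\not\equiv\bm0$ are $O(q^2)$. To leading order,
\begin{align}
\varphi_i=\varphi_0e^{i\q\cdot\bm i},\qquad
p_i=-i\Bigl(\frac\omega{SM_0}+\frac{2D_1q_z}{M_Q}s_i\Bigr)\varphi_i .\label{mode}
\end{align}
The component of the second equation at momentum $\q$ reads
\begin{align}
\frac{\omega^2}{S^2M_0}=\Jt q_x^2+\Bigl(J-\frac{2D_1^2}{M_Q}\Bigr)q_z^2 .
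\end{align}
Since $2D_1^2/M_Q=Jd$, this is Eq.~(\ref{v}). Normalization gives $\varphi_0^2=SM_0/2N\omega$. On the shell,
\begin{align}
p_i=-\frac{i\omega}{SM_0}\Bigl(1+\frac{2\mu M_0}{M_Q}s_i\sin\chi\Bigr)\varphi_i .
\end{align}

Second, we evaluate $V_{\q\q'}=S(\varphi_\q^\dagger\delta K\varphi_{\q'}+p_\q^\dagger\delta Mp_{\q'})$. To first order
in the disorder, an $x$ bond has $\delta\Jt_{ij}=\tilde u\Jt(\xi_i+\xi_j)$ and
$\delta\zeta_{ij}=\beta(\xi_i+\xi_j)$. The relaxed $\vartheta_{ij}$ are of first order, so they enter Eq.~(\ref{KM})
only at second order. Let $K^{(i)}$ and $M^{(i)}$ be the coefficients of $\xi_i$ in $\delta K$ and $\delta M$. Summing
over the four bonds at $i$ gives
\begin{align}
\varphi_\q^\dagger K^{(i)}\varphi_{\q'}=2\varphi_0^2e^{-i(\q-\q')\cdot\bm i}(\tilde u\Jt q_xq_x'+uJq_zq_z'),\qquad
\bm1^TM^{(i)}\bm1=4(\tilde u\Jt+3uJ),
\end{align}
where $\bm1$ is the uniform vector. This gives Eqs.~(\ref{V}) and (\ref{a}) for $d=0$.

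In case B, where $\tilde u=u$, two more matrix elements are needed. The $z$ bonds contribute to neither,
because $s_i+s_{i\pm\hat z}=0$. On the $x$ bonds we use
\begin{align}
\sum_\pm s_{i\pm\hat x}=-2s_i\cos\zeta,\qquad
\sum_\pm s_{i\pm\hat x}^2=2s_i^2\cos^2\zeta+2(1-s_i^2)\sin^2\zeta,
\end{align}
together with $J=\Jt\cos\zeta$. We find
\begin{align}
\bm1^TM^{(i)}s&=u(\Jt+J)\sum_\pm(s_i+s_{i\pm\hat x})=uM_Qs_i,\\
s^TM^{(i)}s&=u\sum_\pm\bigl[\Jt(s_i^2+s_{i\pm\hat x}^2)+2Js_is_{i\pm\hat x}\bigr]=uM_Q .
\end{align}
The first element gives $g_i=2u\mu s_i(\sin\chi+\sin\chi')$. The second adds
$4u\mu^2M_0/M_Q=2ud/(1-d)$ to the contribution $2u/(1-d)$ of $K^{(i)}$ to $a_z$. As a check, multiplying $J$
and $D$ uniformly by $1+\varepsilon$ at fixed $D_1$ changes the stiffness $J(1-d)$ by the fraction
$\varepsilon(1+d)/(1-d)$, in agreement with Eq.~(\ref{a}).

Third, we treat case C. To first order in $h$ and in the disorder, we may set $m_i=m$ and $r_i=1$ in
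Eq.~(\ref{U}). For a long wave, $(U\varphi)_i=-2m\,\bm I_i\cdot\nabla\varphi$, where
\begin{align}
\bm I_i=2\beta\Jt\xi_i\,\hat x+(\Jt\partial_x\Theta,\ J\partial_z\Theta)
\end{align}
and $\Theta$ is the static relaxation of the angles. With Eq.~(\ref{mode}), the added amplitude is
\begin{align}
S\bigl[p_\q^\dagger U\varphi_{\q'}+(U\varphi_\q)^\dagger p_{\q'}\bigr]
=\frac{mS}N\sum_ie^{-i(\q-\q')\cdot\bm i}\,\bm I_i\cdot(\q+\q').
\end{align}
The part containing $\Theta$ is proportional to $\Jt(q_x^2-q_x'^2)+J(q_z^2-q_z'^2)$, which vanishes on the
shell. The remainder gives $g_i=4m\beta S\Jt(\cos\chi+\cos\chi')/v_x$, which is the last line of
Eq.~(\ref{g}).

\section{Derivation of Eqs.~(\ref{D}) and (\ref{small})}

For $W=\gamma f^2$, the total rate is
\begin{align}
\eta+1/\tau=\gamma\bigl(b_x^2\cos^2\chi+b_z^2\sin^2\chi\bigr)\equiv\gamma B(\chi).
\end{align}
Only the part of $f^2$ which is odd under $\chi'\to\chi'+\pi$ acts on $\Lambda$. This part is
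$2a_0(a_x\cos\chi\cos\chi'+a_z\sin\chi\sin\chi')$. Insert $\Lambda^x=c\cos\chi/\gamma B(\chi)$ into Eq.~(\ref{boltz}),
and use
\begin{align}
Z\equiv\Bigl\langle\frac{\cos^2\chi}{B(\chi)}\Bigr\rangle=\frac1{b_x(b_x+b_z)}.
\end{align}
The equation becomes $c(1-2a_0a_xZ)=v_x$. Hence $\cD_x=v_xcZ/\gamma=v_x^2/\gamma F_x$. The $z$ component is
obtained in the same way.

For the expansion, note that
\begin{align}
F_x-F_z=(a_x-a_z)\bigl[\tfrac12(a_x+a_z)-2a_0\bigr].
\end{align}
Put $a=2u$ and $\delta=(a_x-a_z)/a$. At zeroth order $a_0=a_x=a_z=a$ and $F_\alpha=a^2+2t$. At first order
$F_x-F_z=-a^2\delta$. The integral $\int_0^\infty t^{-2/3}(a^2+2t)^{-1}dt$ is proportional to $(a^2)^{-2/3}$, so
differentiating with respect to $a^2$ gives
\begin{align}
{\cal I}_x/{\cal I}_z=1+\tfrac23\delta+O(\delta^2).
\end{align}
In case A, $\delta=(w/u-1)\sin^2\zeta$, and Eq.~(\ref{ratio}) reduces to Eq.~(\ref{small}). In case B,
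$\delta=-2d+O(d^2)$, which gives the result stated after Eq.~(\ref{small}).

\end{document}
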